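\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\x}{\mathbf x}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\chr}{char}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Invariants by projection from a point]
{The invariants of a genus one curve,\\ by projection from a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fisher proved that genus one models of degree $n\le 5$ have invariants
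$c_4,c_6,\Delta$ such that $\Delta$ detects smoothness and, away from
characteristics $2$ and $3$, $c_4$ and $c_6$ generate all invariants and
give the Jacobian. We give a short proof by induction on $n$. Projection
from a point of the curve gives a model of degree $n-1$. Its invariants
are regular functions of the point, hence constant, and we take these
constants as the invariants in degree $n$. The construction works
directly over $\Z$. It needs no free resolutions, invariant
differentials or classification of orbits.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The theorem}
We use the definitions of \cite{F08}. Put $\x=(x_1,\dots,x_n)$.
A \emph{genus one model} $\phi$ of degree $n$ is
\begin{itemize}
\item for $n=1$, a Weierstrass polynomial
 $y^2+a_1xy+a_3y-x^3-a_2x^2-a_4x-a_6$;
\item for $n=2$, a polynomial $y^2+p(\x)y-q(\x)$, with $p,q$ forms of
 degrees $2,4$;
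\item for $n=3$, a cubic form in $\x$;
\item for $n=4$, a column of two quadratic forms in $\x$;
\item for $n=5$, a $5\times5$ alternating matrix of linear forms in $\x$.
\end{itemize}
It defines a closed subscheme $C_\phi$ of $\PP^2$, $\PP(1,1,2)$, $\PP^2$,
$\PP^3$, $\PP^4$ respectively. For $n=5$ the equations are the five
$4\times4$ Pfaffians. The models form an affine space $X_n$, on which a
group $\G_n$ with a character $\det$ acts as follows.
\[
\begin{array}{c|l|l|l}
n& g&g\phi&\det g\\ \hline
1&[u;r,s,t]&u^{-6}\phi(u^2x+r,\ u^3y+u^2sx+t)&u^{-1}\\
2&[\mu,r,B]&\mu^2\phi(\x B,\ \mu^{-1}y+r(\x))&\mu\det B\\
3&[\mu,B]&\mu\,\phi(\x B)&\mu\det B\\
4&[A,B]&A\,\phi(\x B)&\det A\det B\\
5&[A,B]&A\,\phi(\x B)A^T&(\det A)^2\det B
\end{array}
\]
Here $u,\mu$ are units, $A,B$ are invertible matrices, and for $n=2$ the
entry $r$ is a binary quadratic form. We write $P\mapsto gP$ for the
induced isomorphism $C_\phi\to C_{g\phi}$. The commutator subgroup
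$G_n\subset\G_n$ is given by $u=\mu=\det A=\det B=1$. For a field $K$, the
ring $K[X_n]^{G_n}$ consists of the polynomials fixed by
$G_n(\overline K)$. A polynomial $F$ is an invariant of \emph{weight} $k$
if $F(g\phi)=(\det g)^kF(\phi)$ identically.

\begin{theorem}[Fisher {\cite[Theorem 4.4]{F08}}]\label{main}
Let $1\le n\le5$. There are invariants $c_4,c_6,\Delta\in\Z[X_n]$ of
weights $4,6,12$, with $c_4^3-c_6^2=1728\Delta$, such that for every field
$K$ and every $\phi\in X_n(K)$:
\begin{enumerate}
\item[(i)] if $\chr K\ne2,3$, then $K[X_n]^{G_n}=K[c_4,c_6]$;
\item[(ii)] $C_\phi$ is a smooth curve of genus one if and only if
 $\Delta(\phi)\ne0$;
\item[(iii)] if $\chr K\ne2,3$ and $\Delta(\phi)\ne0$, then $C_\phi$ has
 Jacobian $y^2=x^3-27c_4(\phi)x-54c_6(\phi)$.
\end{enumerate}
In \textup{(ii)}, $C_\phi$ may be read either as a scheme or as a reduced
variety.
\end{theorem}

\subsection*{Earlier work}
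For $n\le4$ the invariants are classical. The formula for the Jacobian
goes back to Weil \cite{W}; see \cite{AKM} for $n\le4$, and \cite{ARVT}
for cubics in all characteristics. The only proof of the whole theorem
that I know is Fisher's \cite[\S\S2, 4--6]{F08}. It classifies the orbits
of smooth and of nodal models, and shows that the singular models form an
irreducible variety. This uses projective normality, minimal free
resolutions, the Buchsbaum--Eisenbud acyclicity criterion and Serre's
criterion. The invariants are then obtained as equations of orbit
closures. An invariant differential attached to each model determines
their weights and gives the Jacobian.

In characteristic zero, Gross \cite{G} describes the rings of invariants
through Vinberg's theory of graded Lie algebras, and Laga and Romano
\cite{LR} treat the orbits for $n=5$ using a grading of $E_8$. Also in
characteristic zero, Fisher \cite{F18} gives a formula for the Jacobian
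in every degree, using higher secant varieties. The closed formulae of
Fisher and Sadek \cite{FS} for $n=5$, and Tran's description by modular
forms \cite{T} for $n\le4$, both use Theorem~\ref{main}.

\subsection*{What is new}
The proof is new, while the theorem and the projection formulae are not.
Projection from a point is classical, and \cite[\S9.2]{F08} proposes it,
also at the generic point, as a way to compute Jacobians. It is applied to
models in \cite[\S3.2]{CFS} and \cite[Lemmas 2.3, 2.4]{F13}, where the
invariants are already known to exist and projection is shown to preserve
them. Our formula for $n=5$ is that of \cite{F13}. Our formula for $n=2$
is, after a shift of one variable, a case of the Weierstrass equation in
\cite[\S2]{CFS}.

We reverse this logic and use projection to \emph{construct} the
invariants. The result does not depend on the centre of projection,
because regular functions on a projective curve are constant. One
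induction then gives existence, integrality, the weights and (ii), and
(iii) follows in a few lines. None of the tools listed above is needed.
From Fisher's proof we keep the use of Weierstrass models and the idea of
combining finite stabilisers with $\dim G_n=\dim X_n-2$, which we need for
(i). We assume no result from the papers cited so far, not even the
classical invariant theory for $n=2,3,4$.

\subsection*{What is assumed}
Besides basic algebraic geometry we use the following standard facts,
valid over any field (see \cite[Chapter III]{S}).
\begin{enumerate}
\item[(W1)] The usual $c_4,c_6,\Delta\in\Z[X_1]$ have weights $4,6,12$ and
 satisfy $c_4^3-c_6^2=1728\Delta$. A Weierstrass curve with $\Delta\ne0$ is
 smooth of genus one, with $j=c_4^3/\Delta$. One with $\Delta=0$ is
 geometrically rational.
\item[(W2)] Over a field $L$ with $\chr L\ne2,3$, a Weierstrass curve is
 isomorphic to $E(c_4,c_6)\colon y^2=x^3-27c_4x-54c_6$. Elliptic curves
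 $E(c_4,c_6)$ and $E(c_4',c_6')$ are isomorphic over $L$ if and only if
 $c_4'=u^4c_4$ and $c_6'=u^6c_6$ for some $u\in L^\times$.
\item[(W3)] The translations have finite index in the automorphism group
 of a genus one curve. A translation that fixes a divisor class of degree
 $d>0$ is by one of the finitely many $d$-torsion points.
\end{enumerate}

\section{Projection}

Let $2\le n\le5$. Let $O$ be the point $(0:\dots:0:1)$ if $n\ge3$, and
$(x_1:x_2:y)=(0:1:0)$ if $n=2$. A model $\psi$ of degree $n\le4$ is
\emph{pointed} if $O\in C_\psi$. A model of degree $5$ is \emph{pointed}
if $x_5$ occurs only in the entries $(1,2)$ and $(2,1)$; then again
$O\in C_\psi$. The pointed models form a coordinate subspace
$Z_n\subset X_n$. Put $Z_1=X_1$.

We define a polynomial map $\rho\colon Z_n\to X_{n-1}$ over $\Z$. In the
first three cases, the forms $\ell,\ell_i,m,m_i,p,\alpha_i,\beta_i$
involve only $x_1,\dots,x_{n-1}$.

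\smallskip\noindent\emph{Degree $5$.} Let $\lambda$ be the coefficient of
$x_5$ in the entry $\gamma$ below. In vector notation,
\[
\psi=\begin{pmatrix}
0&\gamma&\alpha_1&\alpha_2&\alpha_3\\
&0&\beta_1&\beta_2&\beta_3\\
&&0&\ell_3&-\ell_2\\
&-&&0&\ell_1\\
&&&&0\end{pmatrix},
\qquad \rho\psi=(\lambda\,\ell\cdot\alpha,\ \ell\cdot\beta).
\]
Up to sign, the Pfaffians of $\psi$ are $\ell\cdot\alpha$,
$\ell\cdot\beta$ and the entries of $\gamma\ell-m$, where
$m=\alpha\times\beta$.

\smallskip\noindent\emph{Degree $4$.} For
$\psi=(x_4\ell_1-m_1,\ x_4\ell_2-m_2)$, put
$\rho\psi=\ell_1m_2-\ell_2m_1$.

\smallskip\noindent\emph{Degree $3$.} For $\psi=\ell x_3^2+px_3-m$, put
$\rho\psi=y^2+py-\ell m$.

\smallskip\noindent\emph{Degree $2$.} On the chart $(x_1,x_2)=(1,x)$, a
pointed model reads
\[
f=y^2+(ax^2+a_1x+a_3)y-(bx^3+a_2x^2+a_4x+a_6).
\]
Put $b'=b+aa_1$, and let $\rho\psi$ be the following Weierstrass
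polynomial in $U,V$:
\[
W=V^2+(a_1U+ba_3-aa_4)V-(U+a_2)(U^2-aa_3U-a^2a_6)-b'(a_4U+ba_6).
\]

\begin{lemma}\label{move}
\begin{enumerate}
\item[(a)] Let $R$ be a field or a discrete valuation ring,
 $\phi\in X_n(R)$ and $P\in C_\phi(R)$. There is $g\in\G_n(R)$ with
 $gP=O$ and $g\phi$ pointed.
\item[(b)] Over an algebraically closed field, every model has the form
 $g\psi$ with $\psi$ pointed.
\item[(c)] For every ring $R$ we have $Z_{n-1}(R)\subset\rho(Z_n(R))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Some coordinate $x_i$ of $P$ is a unit, so we can move $P$ to $O$.
This settles $n\le4$. For $n=5$, the matrix $\phi(O)$ of coefficients of
$x_5$ now has zero Pfaffians, hence rank at most $2$. Its kernel is a
direct summand of $R^5$ of rank at least $3$. Apply $A\in\GL_5(R)$ whose
last three rows lie in this kernel.

(b) By (a) it suffices that $C_\phi\ne\emptyset$, which is clear for
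$n\le4$. For $n=5$, either $\phi(P)=0$ for some $P$, or the matrices
$\phi(P)$ form a $\PP^4$ in the $\PP^9$ of alternating matrices. This
$\PP^4$ meets the locus of rank $2$, which is the $6$-dimensional
Grassmannian $\operatorname{Gr}(2,5)$.

(c) For $n=2$, take $(a,b)=(0,1)$. For $n\ge3$, take $\ell=x_1$,
$(x_1,x_2)$, $(x_1,x_2,x_3)$ respectively, and $\gamma=x_5$ if $n=5$. The
other forms can be chosen as required, because a form in
$x_1,\dots,x_{n-1}$ that vanishes at $(0,\dots,0,1)$ lies in the ideal
$(x_1,\dots,x_{n-2})$.
\end{proof}

Call a model $\phi$ over a field $L$ \emph{smooth} if the scheme $C_\phi$
is a smooth, geometrically irreducible curve of genus one. Call it
\emph{irrational} if, over $\overline L$, some irreducible component of
$C_\phi$, with its reduced structure, is a curve that is not rational.

\begin{lemma}\label{project}
Let $\psi$ be a pointed model over a field $L$.
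\begin{enumerate}
\item[(a)] If $\psi$ is irrational, then so is $\rho\psi$.
\item[(b)] If $\rho\psi$ is smooth, then $C_\psi\cong C_{\rho\psi}$ over
 $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Degrees $4$ and $5$.} The irreducible components of a cone are
cones, so those of dimension one are lines. If $n=5$ and $\lambda=0$, then
$C_\psi$ is a cone and $\rho\psi$ has a zero entry, so neither hypothesis
holds. Assume therefore that $\lambda\ne0$ if $n=5$, and put $\gamma=x_4$
if $n=4$. In the coordinates $x_1,\dots,x_{n-1},\gamma$, the scheme
$C_\psi$ is defined by the equations of $C_{\rho\psi}$ together with
\begin{equation}\label{graph}
\gamma\ell_i=m_i\qquad(1\le i\le n-2).
\end{equation}
Each $\ell_im_j-\ell_jm_i$ lies in the ideal generated by $\rho\psi$. For
$n=5$ this follows from
$\ell\times(\alpha\times\beta)=(\ell\cdot\beta)\alpha-(\ell\cdot\alpha)\beta$.
So forgetting $\gamma$ is an isomorphism of schemes
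\begin{equation}\label{open}
C_\psi\cap\{\ell\ne0\}\ \cong\ C_{\rho\psi}\cap\{\ell\ne0\},
\end{equation}
with inverse $\gamma=m_i/\ell_i$ where $\ell_i\ne0$. The rest of $C_\psi$
is the cone $N=\{\ell=m=0\}$ with vertex $O$. A component of $C_\psi$
contained in $N$ is a component of $N$, so it is not an irrational curve.
Thus \eqref{open} proves (a).

Suppose that $\rho\psi$ is smooth. The linear space
$\{\ell=0\}\subset\PP^{n-2}$ lies in $C_{\rho\psi}$, which contains no
line. So the $\ell_i$ are linearly independent and vanish at a single
point $P'$. At $P'$ the equations $\rho\psi$ have differentials
\[
m_2\,d\ell_1-m_1\,d\ell_2\quad(n=4),\qquad
\lambda\,\alpha\cdot d\ell,\ \ \beta\cdot d\ell\quad(n=5).
\]
Smoothness at $P'$ forces $m(P')\ne0$ in both cases, so $N=\{O\}$. On the
chart $\gamma=1$, the $n-2$ equations \eqref{graph} imply the other
equations of $C_\psi$, and their linear parts $\ell_i$ are independent. So
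$C_\psi$ is smooth of dimension one at $O$. By \eqref{open}, $C_\psi$ is a
smooth projective curve birational over $L$ to $C_{\rho\psi}$. This proves
(b).

\smallskip
\emph{Degrees $2$ and $3$.} The point $O$ is singular on $C_\psi$ exactly
when $a=b=0$ (for $n=2$) or $\ell=0$ (for $n=3$). In that case $\psi$ is
not irrational, since $f$ is a conic, or $\psi$ has degree at most one in
$x_3$. Nor is $\rho\psi$ smooth, since $W$ is singular at the origin, or
$\rho\psi=y(y+p)$. So we may assume $(a,b)\ne(0,0)$, or $\ell\ne0$.

Any geometric point can be moved to $O$, so we have also shown that an
irrational model of degree $2$ or $3$ defines a nonsingular curve. This
curve is geometrically irreducible, since otherwise its components would
be lines, conics or graphs $y=r(\x)$. Hence (a) and (b) both follow once
we find $L$-isomorphic open subsets of $C_\psi$ and $C_{\rho\psi}$ whose
complements lie in finite unions of lines and points.

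For $n=3$, the substitution $y=\ell x_3$ identifies the open sets
$\ell\ne0$. For $n=2$, put
\[
U=bx-ay,\qquad V=b'y-a(U+a_2)x,\qquad D=bb'-a^2(U+a_2).
\]
Since $f=y^2+a_1xy+a_3y-(U+a_2)x^2-a_4x-a_6$, we have
\[
\begin{pmatrix}
b&-a&-U\\ -a(U+a_2)&b'&-V\\ V-aa_4&aa_3-U&-aa_6
\end{pmatrix}
\begin{pmatrix}x\\y\\1\end{pmatrix}
=\begin{pmatrix}0\\0\\af\end{pmatrix}.
\]
The determinant of this matrix expands to $aW$, and its upper left
$2\times2$ minor is $D$. Cramer's rule gives $aW=aDf$. This holds with
indeterminate coefficients, so $W=Df$. Where $D\ne0$, the first two rows
can be solved uniquely for $x,y$ in terms of $U,V$. So
$(x,y)\mapsto(U,V)$ identifies the open sets $D\ne0$ of the affine curves
$f=0$ and $W=0$. In either plane, $\{D=0\}$ is a line if $a\ne0$, and is
empty if $a=0\ne b$.
\end{proof}

\begin{corollary}\label{smooth}
A model is smooth if and only if it is irrational. A pointed model $\psi$
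is smooth if and only if $\rho\psi$ is smooth, and then
$C_\psi\cong C_{\rho\psi}$.
\end{corollary}

\begin{proof}
For $n=1$ the first statement follows from (W1). For $n\ge2$,
Lemma~\ref{project} and induction give
\[
\psi\text{ smooth}\Rightarrow\psi\text{ irrational}\Rightarrow
\rho\psi\text{ irrational}\Rightarrow\rho\psi\text{ smooth}
\Rightarrow\psi\text{ smooth}.
\]
Lemma~\ref{move}(b) extends the first statement to all models.
\end{proof}

\section{Construction of the invariants}

\begin{proposition}\label{construct}
For $1\le n\le5$ there are $c_4,c_6,\Delta\in\Z[X_n]$ with the following
properties.
\begin{enumerate}
\item[(A)] They have weights $4,6,12$, and $c_4^3-c_6^2=1728\Delta$.
\item[(B)] A model $\phi$ over a field is smooth if and only if
 $\Delta(\phi)\ne0$.
\item[(C)] If $\phi$ is smooth over a field $L$ and
 $C_\phi(L)\ne\emptyset$, then $C_\phi\cong C_w$ over $L$ for some
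 $w\in X_1(L)$ with the same $c_4,c_6,\Delta$ as $\phi$.
\item[(D)] For every ring $R$ and $w\in X_1(R)$, some $\psi\in Z_n(R)$ has
 the same $c_4,c_6,\Delta$ as $w$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $n=1$ take the usual polynomials. Let $n\ge2$ and assume the result in
degree $n-1$. Let $F$ be one of $c_4,c_6,\Delta\in\Z[X_{n-1}]$, and let
$k$ be its weight. We shall find $\widetilde F\in\Z[X_n]$ such that,
identically in $(g,\psi)\in\G_n\times Z_n$,
\begin{equation}\label{key}
\widetilde F(g\psi)=(\det g)^kF(\rho\psi).
\end{equation}

The three polynomials $\widetilde F$ then have the required properties.
Property (A) follows from \eqref{key} and Lemma~\ref{move}(b), and so does
(B), by Corollary~\ref{smooth}. Property (D) follows from
Lemma~\ref{move}(c). For (C), write $\phi=g\psi$ over $L$ by
Lemma~\ref{move}(a). By Corollary~\ref{smooth} and induction,
$C_\phi\cong C_{\rho\psi}\cong C_w$, where $w$ has the invariants of
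$\rho\psi$. Now replace $w$ by $[(\det g)^{-1};0,0,0]\,w$.

It remains to construct $\widetilde F$. For a smooth model $\phi$ over a
field, and a rational point $P$ of $C_\phi$, choose $g$ as in
Lemma~\ref{move}(a) and put
\[
F(\phi,P)=(\det g)^{-k}F(\rho(g\phi)).
\]

\smallskip
\emph{Step 1: $F(\phi,P)$ does not depend on $g$.}
We may assume that the field is algebraically closed. Let $H\subset\G_n$
be the subgroup of elements that fix $O$ and, if $n=5$, whose matrix $A$
preserves the span $\langle e_1,e_2\rangle$ of the first two basis
vectors. Then $H$ preserves $Z_n$. Two choices of $g$ differ by an element
of $H$. For $n=5$ this is because a smooth pointed $\psi$ has
$\lambda\ne0$, so that $\psi(O)$ has column space $\langle e_1,e_2\rangle$.
We must therefore show that
\begin{equation}\label{equiv}
F(\rho(h\psi))=(\det h)^kF(\rho\psi)
\end{equation}
for all $h\in H$ and all smooth pointed $\psi$. It suffices to treat
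generators of $H$. The conditions on $A$ and $B$ say that they are block
triangular. So $H$ is generated by diagonal elements and by additive
one-parameter subgroups $h(t)$. The latter consist of elementary matrices
or, for $n=2$, of the shifts $y\mapsto y+tx_1x_i$.

Along such a subgroup, the invariants $c_4(t),c_6(t),\Delta(t)$ of
$\rho(h(t)\psi)$ are polynomials in $t$. By Corollary~\ref{smooth}, all
these models define curves isomorphic to $C_\psi$, with $j$-invariant $j$,
say. By (B) in degree $n-1$, the polynomial $\Delta(t)$ has no root, so it
is constant. By (C) in degree $n-1$ and (W1),
\[
c_4(t)^3=j\Delta(t),\qquad c_6(t)^2=(j-1728)\Delta(t).
\]
So $c_4(t)$ and $c_6(t)$ are constant too. As $\det h(t)=1$, this proves
\eqref{equiv} for $h(t)$.

Now let $h$ be diagonal, with $A=\diag(s_i)$, $B=\diag(t_1,\dots,t_n)$ and
$r=0$. Put $B'=\diag(t_1,\dots,t_{n-1})$. The formulae for $\rho$ give
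$\rho(h\psi)=h'\rho\psi$, where $h'\in\G_{n-1}$ is as follows.
\[
\begin{array}{c|c|c|c}
n=5&n=4&n=3&n=2\\ \hline
{[\diag(t_5s_1\det A,\ s_1^{-1}\det A),B']}&[t_4\det A,B']&
[\mu t_3,0,B']&[(\det h)^{-1};0,0,0]
\end{array}
\]
To check the last entry, put $\delta=\det h$ and $\tau=t_2/t_1$. Then $h$
multiplies $a,a_1,a_3$ by $\delta\tau,\delta,\delta\tau^{-1}$, and
$b,a_2,a_4,a_6$ by $\delta^2\tau,\delta^2,\delta^2\tau^{-1},
\delta^2\tau^{-2}$. So $W$ becomes $\delta^6W(\delta^{-2}U,\delta^{-3}V)$.
In each case $\det h'=\det h$, which proves \eqref{equiv}.

\smallskip
\emph{Step 2: for the generic model, $F(\phi,P)$ does not depend on $P$.}
Let $\Lambda=\Z[X_n]$, and let $S$ be the coordinate ring of
$\G_n\times Z_n$ over $\Z$. It is a localisation of a polynomial ring. Let
$(g_0,\psi_0)$ be the tautological $S$-point. Evaluation at $g_0\psi_0$ is
a homomorphism $\Lambda\to S$, which is injective by Lemma~\ref{move}(b).
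So $L=\Frac\Lambda$ is a subfield of $M=\Frac S$, and the generic model
$\Phi\in X_n(L)$ equals $g_0\psi_0$ over $M$. By (D) in degree $n-1$ and
Lemma~\ref{move}(c), the polynomial $\Delta(\rho\psi_0)$ is not zero.
Hence $\rho\psi_0$, $\psi_0$ and $\Phi$ are smooth.

Let $\xi\in C(L(C))$ be the generic point of the curve $C=C_\Phi$. Each
local ring $R$ of $C$ is a discrete valuation ring or a field, and
$\xi\in C(R)$. By Lemma~\ref{move}(a) and Step 1, we may compute
$F(\Phi,\xi)$ using some $g\in\G_n(R)$. So $F(\Phi,\xi)\in R$ for every
$R$. It is thus a regular function on a smooth, geometrically irreducible
projective curve, and therefore
\[
F(\Phi,\xi)\in L.
\]
Any $P\in C(M)$ is the image of $\xi$ under an $L$-algebra homomorphism
$R\to M$, for one of these local rings $R$. Applying this homomorphism to
$g$ shows that $F(\Phi,P)=F(\Phi,\xi)$. Taking $P=g_0O$, we obtain
\[
\widetilde F:=(\det g_0)^kF(\rho\psi_0)=F(\Phi,g_0O)\in S\cap L.
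\]

\smallskip
\emph{Step 3: $\widetilde F$ is a polynomial.}
Write $\widetilde F=F_1/F_2$ with $F_1,F_2$ coprime in the unique
factorisation domain $\Lambda$. Suppose that a prime $\pi\in\Lambda$
divides $F_2$, and let $\Omega$ be an algebraic closure of
$\Frac(\Lambda/\pi)$. Lemma~\ref{move}(b) says that the homomorphism
$\Lambda\to\Omega$ extends to $S$. Applying the extension to
$F_1=\widetilde FF_2$ shows that $\pi$ divides $F_1$, a contradiction. So
$\widetilde F\in\Lambda$, and its definition is the identity \eqref{key}.
\end{proof}

\section{Proof of Theorem \ref{main}}

Take $c_4,c_6,\Delta$ from Proposition~\ref{construct}.

\subsection*{Part (ii)}
For the scheme $C_\phi$ this is (B). If the reduced variety is a smooth
curve of genus one, then $\phi$ is irrational, hence smooth by
Corollary~\ref{smooth}. So the two readings agree.

\subsection*{Part (iii)}
Write the Jacobian of $C=C_\phi$ as $J=E(c_4',c_6')$ with
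$c_4',c_6'\in K$. Over $L=K(C)$ the curve $C$ has a rational point, so it
is isomorphic to its Jacobian. By (C) and (W2),
\[
J_L\cong C_L\cong E(c_4(\phi),c_6(\phi))_L.
\]
After composing with a translation, this is an isomorphism of elliptic
curves. So $c_4'=u^4c_4(\phi)$ and $c_6'=u^6c_6(\phi)$ for some
$u\in L^\times$. Since $c_4(\phi)$ and $c_6(\phi)$ are not both zero, $u$
is algebraic over $K$. But $K$ is algebraically closed in $L$, because $C$
is geometrically integral. Hence $u\in K$, and
$J\cong E(c_4(\phi),c_6(\phi))$ over $K$.

\subsection*{Part (i)}
We first show that a smooth model $\psi$ over $\overline K$ has finite
stabiliser in $G_n(\overline K)$. We may assume that $\psi$ is pointed.
The stabiliser acts on $C_\psi$ and fixes the class of $\OO(1)$. By (W3),
it suffices to show that only finitely many of its elements act trivially
on $C_\psi$. For $n=1$ such an element is the identity. For $n=2$ it has
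$B=\pm I$ and $r=0$.

For $n\ge3$, the curve $C_\psi$ spans $\PP^{n-1}$. This is clear for
$n=3$. For $n=4,5$, a linear form vanishing on $C_\psi$ vanishes at $O$,
so it does not involve $x_n$. It then vanishes on $C_{\rho\psi}$ by
\eqref{open}, and is zero by induction. If $B$ fixes the irreducible curve
$C_\psi$ pointwise, then $C_\psi$ lies in one eigenspace of $B$. So
$B=\zeta I$ with $\zeta^n=1$. This settles $n=3$.

For $n=4,5$ the defining quadrics of $C_\psi$ are linearly independent.
Indeed, the $\ell_i$ in \eqref{graph} are independent, and for $n=5$ so
are the two remaining quadrics, which do not involve $x_5$ and define the
curve $C_{\rho\psi}$. The equation $[A,\zeta I]\psi=\psi$ now determines
$A$. For $n=4$ it reads $\zeta^2A\psi=\psi$. For $n=5$ it gives
$\zeta^2\Pf(\psi)A^{-1}=\Pf(\psi)$, because the row of signed Pfaffians
satisfies $\Pf(A\psi A^T)=(\det A)\Pf(\psi)A^{-1}$. So the stabiliser is
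finite.

We have $\dim X_n=5,8,10,20,50$ and $\dim G_n=3,6,8,18,48$. Hence every
$G_n$-orbit in $\{\Delta\ne0\}$ has codimension $2$ in $X_n$.

Apply (D) to $y^2=x^3-sx/48-t/864$ over $K[s,t]$. This gives a model
$\sigma\in X_n(K[s,t])$ with $c_4(\sigma)=s$ and $c_6(\sigma)=t$. In
particular $c_4$ and $c_6$ are algebraically independent. Let
$F\in K[X_n]^{G_n}$. After subtracting an element of $K[c_4,c_6]$, we may
assume that $F(\sigma)=0$. We claim that then $F=0$.

The map $(c_4,c_6,F)\colon\{\Delta\ne0\}\to\mathbb A^3$ is constant on
orbits. So its nonempty fibres have codimension at most $2$, and it is not
dominant. Thus there is a relation
\[
\sum_{i\ge0}p_i(c_4,c_6)F^i=0,\qquad
p_i\in\overline K[s,t]\text{ not all zero}.
\]
If $F\ne0$, we may divide by a power of $F$ and assume that $p_0\ne0$.
Evaluating at $\sigma$ then gives $p_0(s,t)=0$, a contradiction. So $F=0$,
and the theorem is proved.\qed

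\begin{remark}
Our invariants have the same scaling as those of \cite{F08}. By (i), the
two versions of $c_k$ ($k=4,6$) differ by a rational factor. Both are
primitive integer polynomials: ours by (D) with $R=\Z[X_1]$, and Fisher's
by \cite[Remark 4.16]{F08}. So the factor is $\pm1$. Applying (iii) and
(W2) to a model over $\Q$ with $c_4c_6\Delta\ne0$ shows that the factor is
$u^k$ for some $u\in\Q^\times$. Hence it is $1$.
\end{remark}

\end{document}
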